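\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\def\H{\mathcal{H}}
\def\K{\mathcal{K}}
\def\L{\mathcal{L}}
\def\T{\mathfrak{T}}
\def\B{\mathfrak{B}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Sharp forms of the Kretschmann-Schlingemann-Werner theorem
for the operator \emph{E}-norms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the exact worst-case distance from a given Stinespring isometry of a
channel, with infinite-dimensional environment, to the Stinespring isometries of
another channel with the same environment. The distance is measured by the
operator \emph{E}-norm induced by an arbitrary positive operator $G$. The answer
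is an explicit function of the energy-constrained $cb$-norm (or Bures) distance
between the channels and of the ratio of $E$ to the bottom of the essential
spectrum of $G$. In particular, the modified Kretschmann-Schlingemann-Werner
conjecture, recently proved in finite dimensions, is false in infinite
dimensions, even for minimal representations.

We also choose Stinespring isometries for all channels at once and determine, up
to universal factors, the best accuracy of such a choice at every scale. A
continuous choice always exists. A uniformly continuous one exists if and only
if $G$ is discrete. A square-root estimate for all pairs is possible if and only
if the input dimension $d$ is finite, and for the operator norm its best
constant is of order $\sqrt d$.
\end{abstract}

\tableofcontents

\section{Introduction}

Estimates for quantum channels are often obtained by passing to their
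Stinespring isometries \cite{St,Hol}. The justification is the
Kretschmann-Schlingemann-Werner (KSW) theorem \cite{KSW1,KSW2}: any two
completely positive (CP) maps $\Phi$ and $\Psi$ have Stinespring operators with
$\|V_\Phi-V_\Psi\|^2\leq\|\Phi-\Psi\|_{\cb}$. Shirokov \cite[Theorem 1]{ECN}
(see also \cite{CSR}) extended this to the operator \emph{E}-norms and the
energy-constrained $cb$-norms induced by a positive operator $G$. In both
theorems the representation is built for the given pair of maps. We determine
what remains true when this freedom is removed.

Suppose first that $V_\Phi$ is prescribed. Let $\Delta$ be its \emph{E}-norm
distance to the Stinespring operators of $\Psi$ with the same environment, and
let $\beta$ and $\delta$ be the energy-constrained Bures and $cb$-norm distances
between the maps. For discrete $G$ and an infinite-dimensional environment,
$\Delta\leq2\beta$ by \cite[Theorem 2B]{ECN}, and this was later improved to
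$\Delta=\beta$ in \cite{Opt}.\footnote{The arXiv version of \cite{Opt} also
states the equality for finite-dimensional environments. That case is
incompatible with \cite[Example 1]{vE}, placed on the three lowest eigenvectors
of $G$ with $E$ large. We do not use \cite{Opt}; its result for
infinite-dimensional environments is the case $\kappa=0$ of Theorem \ref{T1}A.}
For finite-dimensional channels without an energy constraint, vom Ende \cite{vE}
conjectured that $\Delta^2\leq2\delta$ and asked whether this holds in infinite
dimensions as well. Singh \cite{Singh} proved the finite-dimensional conjecture.

In Section 3 we remove the assumption that $G$ is discrete. For channels and an
infinite-dimensional environment we prove that
$$
\Delta^2\leq(1-\kappa)\delta+2\kappa+2\sqrt{\kappa^2+\kappa(1-\kappa)\delta/2},
\qquad \kappa=\min\{1,E/\inf\sigma_{\rm ess}(G)\},
$$
and that this is optimal for \emph{every} $G$, $E$ and $\delta>0$. We also find
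the optimal bounds in terms of $\beta$ and for quantum operations. The case
$\kappa=1$ answers the question of \cite{vE} in the negative.

In Section 4 we ask for one map $\Phi\mapsto V_\Phi$ that serves all pairs of
channels. We show that the KSW theorem has no dimension-free version of this
kind, and we express the best possible substitute through the spectrum of $G$.
We know of no earlier lower bounds for this problem. The numerical constants in
that section are not optimized, and one endpoint case, described after
Corollary \ref{C2}, is left open.

\section{Preliminaries}

All Hilbert spaces are separable. We write $\B(\H)$ and $\T(\H)$ for the bounded
and the trace class operators on $\H$. A \emph{quantum operation} (respectively,
\emph{channel}) is a CP trace-non-increasing (respectively, trace-preserving) map
$\Phi:\T(\H_A)\to\T(\H_B)$. An operator $V:\H_A\to\H_B\otimes\K$ with
$\Phi(\rho)=\Tr_{\K}V\rho V^*$ is a \emph{Stinespring operator} of $\Phi$ with
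\emph{environment} $\K$. It is \emph{minimal} if its range does not lie in
$\H_B\otimes\K'$ for any proper closed subspace $\K'\subset\K$. For an operator
$C$ between environments we abbreviate $I_B\otimes C$ to $C$.

We use the uniqueness part of the Stinespring theorem \cite[Ch.6]{Hol} in the
following form.
\begin{itemize}
\item[(U)] If $V$ and $V'$ represent the same map, then $V'=TV$ and $V=T^*V'$
for a partial isometry $T$ between the environments. If $V$ is minimal, then $T$
is an isometry.
\end{itemize}

Fix $E>0$ and a positive self-adjoint operator $G$ on $\H_A$ whose spectrum
contains $0$. Call a vector $\varphi$ \emph{admissible} if $\|\varphi\|\leq1$ and
$\|\sqrt G\varphi\|^2\leq E$. The operator \emph{E}-norm is
$$
\|X\|_E=\sup\{\|X\varphi\|\,:\,\varphi\textrm{ is admissible}\}.
$$
Unit vectors suffice in this supremum \cite[Proposition 3A]{ECN}. The
energy-constrained $cb$-norm distance \cite{SCT,Win} and Bures distance are
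\begin{align*}
\delta_E(\Phi,\Psi)&=\sup\|(\Phi-\Psi)\otimes\id_R(\rho)\|_1,\\
\beta_E(\Phi,\Psi)&=\sup\beta(\Phi\otimes\id_R(\rho),\Psi\otimes\id_R(\rho)).
\end{align*}
Both suprema are over the states $\rho$ on $\H_A\otimes\H_R$, $\dim\H_R=+\infty$,
with $\Tr G\rho_A\leq E$, and
$\beta(\rho,\sigma)^2=\Tr\rho+\Tr\sigma-2\|\sqrt\rho\sqrt\sigma\|_1$. For $G=0$
we recover the operator norm and the unconstrained distances.

Theorem 1 of \cite{ECN}, whose proof also covers $\dim\H_A<+\infty$, gives
\begin{equation}\label{KSW}
\beta_E(\Phi,\Psi)=\min_{V,W}\|V-W\|_E\leq\sqrt{\delta_E(\Phi,\Psi)},
\end{equation}
where $V$ and $W$ run over the Stinespring operators of $\Phi$ and $\Psi$ with a
common environment. For quantum operations $\delta_E\leq2$. For $a\in[0,2]$ the
two channels with constant outputs
\begin{equation}\label{const}
(1-a/2)|0\rangle\langle0|+(a/2)|j\rangle\langle j|,\qquad j=1,2,
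\end{equation}
satisfy $\beta_E^2=\delta_E=a$.

Let $V$ and $W$ be Stinespring operators of $\Phi$ and $\Psi$ with environment
$\K$. For a contraction $C$ on $\K$ put
$$
x_C(\varphi)=\|(V-CW)\varphi\|,\qquad y_C(\varphi)=\|\sqrt{I-C^*C}\,W\varphi\|.
$$
The next lemma is contained in the proof of \cite[Theorem 1]{ECN}.

\begin{lemma}\label{L1}
There is a contraction $C$ on $\K$ such that, for all admissible $\varphi$,
\begin{equation}\label{opt}
x_C^2(\varphi)+y_C^2(\varphi)=\|V\varphi\|^2+\|W\varphi\|^2
-2\Re\langle V\varphi|CW\varphi\rangle\leq\beta_E^2(\Phi,\Psi).
\end{equation}
\end{lemma}

\emph{Proof.} By (U) the minimum in (\ref{KSW}) is attained at a pair $T_1V$,
$T_2W$. Take $C=T_1^*T_2$. $\square$\medskip

In particular, $CW\oplus\sqrt{I-C^*C}\,W$ is a Stinespring operator of $\Psi$
with environment $\K\oplus\K$ at distance $\beta_E(\Phi,\Psi)$ from $V\oplus0$.

Denote by $P_J$ the spectral projector of $G$ for a set $J$, and put
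$$
E_n=\inf\{x\geq0:\rank P_{[0,x]}>n\},\qquad E_\infty=\lim_{n\to\infty}E_n,
$$
where $\inf\emptyset=+\infty$. Thus $E_0=0$, and $E_\infty$ is the bottom of the
essential spectrum. We call $G$ \emph{discrete} if $E_\infty=+\infty$. This
includes the case $\dim\H_A<+\infty$.

\section{The KSW theorem for a given representation}

For a Stinespring operator $V$ of $\Phi$ let
$$
\Delta_E(V,\Psi)=\inf_W\|V-W\|_E,
$$
where $W$ runs over the Stinespring operators of $\Psi$ having the same
environment as $V$. Put $\kappa=\min\{1,E/E_\infty\}$, so that $\kappa=0$ for
discrete $G$ and $\kappa=1$ if $E_\infty\leq E$. Define
$$
F_q(a,m)=(1-q)a+2q+2\sqrt{q^2+q(1-q)m}.
$$
On the set $q\in[0,1]$, $a\in[0,2]$, $m\in[0,1]$ this function is nondecreasing
in each variable. Any two CP maps become quantum operations after a common
rescaling, so we consider operations only.

\begin{theorem}\label{T1}
Let $\Phi$ and $\Psi$ be quantum operations and $V$ a Stinespring operator of
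$\Phi$ with infinite-dimensional environment. Write $\Delta=\Delta_E(V,\Psi)$,
$\beta=\beta_E(\Phi,\Psi)$ and $\delta=\delta_E(\Phi,\Psi)$.\smallskip

\noindent{\rm A)} We have
$$
\beta^2\leq\Delta^2\leq F_\kappa(\beta^2,\min\{1,\beta^2\})
\leq F_\kappa(\delta,\min\{1,\delta\}).
$$
{\rm B)} If $\Phi$ and $\Psi$ are channels, then
$$
\Delta^2\leq F_\kappa(\beta^2,\beta^2-\beta^4/4)\qquad\textit{and}\qquad
\Delta^2\leq F_\kappa(\delta,\delta/2).
$$
{\rm C)} If $\dim\H_B=+\infty$, then these four upper bounds are optimal for every
$G$ and $E$. Namely, for every $a\in(0,2]$ each bound equals the supremum of
$\Delta^2$ over all triples $(\Phi,V,\Psi)$ of the corresponding class with
$\beta^2=a$ (respectively, with $\delta=a$).
\end{theorem}

For $\beta\leq1$ the first upper bound reads
$\Delta\leq\sqrt\kappa+\sqrt{\kappa+(1-\kappa)\beta^2}$. Since $F_0(a,m)=a$ and
$F_\kappa(0,0)=4\kappa$, we obtain the following dichotomy.

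\begin{corollary}\label{C1}
Let $\dim\H_B=+\infty$. If $G$ is discrete, then $\Delta=\beta$ for all triples
in Theorem \ref{T1}. Otherwise there is no estimate $\Delta\leq f(\delta)$ with
$f(0+)=0$.

If $G=0$ and $\dim\H_A=+\infty$, then for every $\eps\in(0,2)$ there are channels
with $\|\Phi-\Psi\|_{\cb}=\eps$ and minimal Stinespring isometries $V,W$ with a
common environment such that $\|V-UW\|>2-\eps$ for every isometry $U$ of the
environment.
\end{corollary}

The minimality of $V$ and $W$ is checked in Section 3.2. It shows that the
failure of the infinite-dimensional conjecture is not caused by unused
dimensions of the environment.

\subsection{Proof of the upper bounds}

Fix a Stinespring operator $W$ of $\Psi$ with the same environment $\K$ as $V$.
We first replace an arbitrary contraction on $\K$ by isometries. The resulting
error comes from the part of the input that escapes to the essential spectrum.

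\begin{lemma}\label{L2}
Let $\kappa<1$. For every contraction $C$ on $\K$ there are $q\in[0,\kappa]$ and
an admissible unit vector $\varphi$ such that
$\Delta^2\leq F_q\bigl(x_C^2(\varphi)+y_C^2(\varphi),\,y_C^2(\varphi)\bigr)$.
\end{lemma}

\emph{Proof.} Let $Q_n$ be finite rank projectors increasing to $I_\K$, and let
$R_n$ be an isometry of $\K$ into $(I-Q_n)\K$. The operators
$$
U_n=Q_nC+R_n\sqrt{I-C^*Q_nC}
$$
are isometries, and $U_n^*\to C^*$ strongly. Since $U_nW$ represents $\Psi$, there
are admissible unit vectors $\varphi_n$ with
$\|(V-U_nW)\varphi_n\|\geq\Delta-1/n$. Passing to a subsequence, assume that
$\varphi_n\to\varphi_*$ weakly. Put $\chi_n=\varphi_n-\varphi_*$ and
$q=1-\|\varphi_*\|^2=\lim\|\chi_n\|^2$.

The sequence $\sqrt G\varphi_n$ is bounded. Hence $\varphi_*$ lies in the domain
of $\sqrt G$, $\sqrt G\chi_n\to0$ weakly, and
$$
E\geq\|\sqrt G\varphi_*\|^2+\|\sqrt G\chi_n\|^2+o(1).
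$$
For $0\leq x<E_\infty$ the projector $P_{[0,x]}$ has finite rank, so
$\liminf\|\sqrt G\chi_n\|^2\geq xq$. It follows that
$\|\sqrt G\varphi_*\|^2+xq\leq E$ for all such $x$. Letting $x\to E_\infty$ gives
$q\leq\kappa$. Taking $x=E$ shows that $\varphi=\varphi_*/\sqrt{1-q}$ is
admissible.

We have $V\varphi_n\to V\varphi_*$ weakly. Since $U_n^*\to C^*$ strongly, also
$U_nW\varphi_n\to CW\varphi_*$ weakly. With $z_n=U_nW\varphi_n-CW\varphi_*$ this
gives
\begin{align*}
\|(V-U_nW)\varphi_n\|^2&=x_C^2(\varphi_*)+\|V\chi_n-z_n\|^2+o(1),\\
\|z_n\|^2&=\|W\varphi_n\|^2-\|CW\varphi_*\|^2+o(1)
=y_C^2(\varphi_*)+\|W\chi_n\|^2+o(1).
\end{align*}
As $V$ and $W$ are contractions, we conclude that
$$
\Delta^2\leq x_C^2(\varphi_*)+\Bigl(\sqrt q+\sqrt{q+y_C^2(\varphi_*)}\Bigr)^2.
$$
Substituting $\varphi_*=\sqrt{1-q}\,\varphi$ gives the assertion.
$\square$\medskip

The contraction of Lemma \ref{L1} yields the bounds in terms of $\beta$. The
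optimal bound in terms of $\delta$ needs a contraction that controls a weighted
sum of $x_C^2$ and $y_C^2$.

\begin{lemma}\label{L3}
Let $\Phi$ and $\Psi$ be channels, $\nu\geq1$ and $\eps>0$. There is a contraction
$C$ on $\K$ such that, for all admissible $\varphi$,
$$
x_C^2(\varphi)+\nu y_C^2(\varphi)\leq(1+\nu)(\delta+\eps)/2.
$$
\end{lemma}

\emph{Proof.} The function $E\mapsto\delta_E(\Phi,\Psi)$ is nonnegative,
nondecreasing and concave \cite{Win}. As in \cite[Section 5]{ECN}, we majorize it
by an affine function: there are $a,b>0$ with $a+bE\leq\delta+\eps$ such that
$$
\|(\Phi-\Psi)\otimes\id_R(\rho)\|_1\leq a\Tr\rho+b\Tr G\rho_A
$$
for all positive $\rho$. Put $S=(a+bG)^{-1/2}$. The Hermitian-preserving map
$\Xi(\rho)=(\Phi-\Psi)(S\rho S)$ then has $\|\Xi\|_{\cb}\leq1$, and $\Xi^*(I)=0$.

By Wittstock's decomposition theorem \cite[Theorem 8.5]{Paul} there is a CP map
$\Gamma:\B(\H_B)\to\B(\H_A)$ with $\|\Gamma\|_{\cb}\leq1$ such that
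$\Gamma\pm\Xi^*$ are CP. We may assume that $\Gamma$ is normal, by replacing it
with the normal extension of its restriction to the compact operators. Let
$\Theta_\pm$ be the preduals of $(\Gamma\pm\Xi^*)/2$ and $X_\pm$ their Stinespring
operators. Then $\Xi=\Theta_+-\Theta_-$ and $\|X_\pm\|^2=\|\Gamma(I)\|/2\leq1/2$.

The operators $VS\oplus X_-$ and $WS\oplus X_+$ represent the same CP map. By (U)
there is a partial isometry $T=(T_{ij})$ between the direct sums of the
environments such that, with $C_0=T_{11}$,
$$
(V-C_0W)S=T_{12}X_+,\qquad (W-C_0^*V)S=T_{21}^*X_-.
$$
Since $T_{12}T_{12}^*\leq I-C_0C_0^*$ and $T_{21}^*T_{21}\leq I-C_0^*C_0$, there are
contractions $Z_\pm$ with $T_{12}=\sqrt{I-C_0C_0^*}\,Z_+$ and
$T_{21}^*=\sqrt{I-C_0^*C_0}\,Z_-$. Any admissible $\varphi$ equals $S\psi$ with
$\|\psi\|^2\leq\delta+\eps$. So the vectors $v=V\varphi$ and $w=W\varphi$ satisfy
\begin{equation}\label{xi}
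v-C_0w=\sqrt{I-C_0C_0^*}\,\xi_+,\qquad w-C_0^*v=\sqrt{I-C_0^*C_0}\,\xi_-,
\end{equation}
where $\xi_\pm=Z_\pm X_\pm\psi$ and $\|\xi_\pm\|^2\leq(\delta+\eps)/2$.

Let $C_0=U_0|C_0|$ be the polar decomposition, and put
$$
C=U_0\,g(|C_0|),\qquad g(c)=\frac{(1+\nu)c}{1+\nu c}.
$$
The function $g$ maps $[0,1]$ onto itself, so $C$ is a contraction. It suffices to
show that
\begin{equation}\label{goal}
\|v-Cw\|^2+\nu\|\sqrt{I-C^*C}\,w\|^2\leq\|\xi_+\|^2+\nu\|\xi_-\|^2.
\end{equation}
By (\ref{xi}), the components of $v$ and $\xi_+$ in $\H_B\otimes\ker C_0^*$
coincide, and so do those of $w$ and $\xi_-$ in $\H_B\otimes\ker C_0$. These
components contribute equally to the two sides of (\ref{goal}). Identify the
orthogonal complements of the kernels by $U_0$. By the spectral theorem we may
then treat $I_B\otimes C_0$ as multiplication by a function $c$ with values in
$[0,1]$, and all the vectors as functions. For complex numbers $v,w$ and $g=g(c)$,
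comparison of coefficients gives
\begin{multline*}
|v-cw|^2+\nu|w-cv|^2\\
=(1-c^2)\bigl[\,|v-gw|^2+\nu(1-g^2)|w|^2\bigr]
+(1+\nu)c^2\Bigl|v-\frac{\nu+c}{1+\nu c}\,w\Bigr|^2.
\end{multline*}
By (\ref{xi}) the left side equals $(1-c^2)(|\xi_+|^2+\nu|\xi_-|^2)$. So, where
$c<1$, the square bracket is at most $|\xi_+|^2+\nu|\xi_-|^2$. Where $c=1$ we have
$g=1$ and $v=w$, and the bracket vanishes. Integration gives (\ref{goal}).
$\square$\medskip

\emph{Proof of Theorem \ref{T1}A,B.} The inequalities $\beta\leq\Delta$ and
$\beta^2\leq\delta$ follow from (\ref{KSW}). Since $F_1\equiv4$ and
$\Delta\leq2$, we may assume that $\kappa<1$. We write $x,y$ for
$x_C(\varphi),y_C(\varphi)$, where $\varphi$ is given by Lemma \ref{L2}.

Take $C$ from Lemma \ref{L1}. Then $x^2+y^2\leq\beta^2$ and
$y^2\leq\min\{1,\beta^2\}$, so A follows from the monotonicity of $F$. For
channels, (\ref{opt}) gives
$\|CW\varphi\|\geq\Re\langle V\varphi|CW\varphi\rangle\geq1-\beta^2/2\geq0$. Hence
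$y^2\leq\beta^2-\beta^4/4$, which proves the first bound in B.

Now let $\tau>0$ and take $C$ from Lemma \ref{L3} with $\nu=1+\tau$. Using
$$
2\sqrt{q(q+(1-q)y^2)}\leq q/\tau+\tau(q+(1-q)y^2)
$$
in Lemma \ref{L2}, we obtain
$$
\Delta^2\leq(1-q)(1+\tau/2)\delta+q(2+\tau+1/\tau)+(1+\tau/2)\eps.
$$
As $\delta\leq2$, the right side increases with $q$. Replacing $q$ by $\kappa$ and
letting $\eps\to0$ gives
$$
\Delta^2\leq(1-\kappa)\delta+2\kappa+\kappa/\tau
+\tau\bigl(\kappa+(1-\kappa)\delta/2\bigr).
$$
The infimum over $\tau>0$ is $F_\kappa(\delta,\delta/2)$. $\square$

\subsection{Optimality of the bounds}

\emph{Proof of Theorem \ref{T1}C.} For $\kappa=0$ use the channels (\ref{const}).
Let $0<q<\kappa$, and choose $\eta>0$ with $\eta+qE_\infty\leq E$. Take a unit
vector $\varphi_0$ in the range of $P_{[0,\eta]}$. Let $\L$ consist of the vectors
in the range of $P_{[0,E_\infty+\eta]}$ that are orthogonal to $\varphi_0$ and
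$G\varphi_0$. Then $\dim\L=+\infty$, the vector $\varphi_0$ is admissible, and so
is every vector
\begin{equation}\label{test}
\varphi=\sqrt{1-q}\,\varphi_0+\sqrt q\,\xi,\qquad\xi\in\L,\ \|\xi\|\leq1.
\end{equation}

Let $|0\rangle,\dots,|N+1\rangle$ be orthonormal vectors in $\H_B$, and let $\H_N$
be the span of $|1\rangle,\dots,|N\rangle$. Take an infinite-dimensional space
$\K_0$ and an isometry $V_0:\H_A\to\H_B\otimes\K_0$ that maps $\L$ \emph{onto}
$\H_N\otimes\K_0$ and $\L^\perp$ into $|0\rangle\otimes\K_0$. Put
$v_0=V_0\varphi_0$. We use the two environments
$$
\K=\K_0\oplus\mathbb{C}e,\qquad\K'=\K_0\oplus\mathbb{C}^N,
$$
where $e$ is a unit vector. Let $\{\zeta_i\}$ be an orthonormal basis of
$\mathbb{C}^N$ and $\chi=N^{-1/2}\sum_{i=1}^N|i\rangle\otimes\zeta_i$.

Take $u,u',t\geq0$ and $s>0$ with $u^2+u'^2\leq1$ and $t^2+s^2=1$. Let
$V:\H_A\to\H_B\otimes\K$ and $W:\H_A\to\H_B\otimes\K'$ agree with $V_0$ on
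$\varphi_0^\perp$, and put
$$
V\varphi_0=uv_0+u'|N+1\rangle\otimes e,\qquad W\varphi_0=tv_0+s\chi.
$$
These operators define a quantum operation $\Phi$ and a channel $\Psi$. If
$u^2+u'^2=1$, then $\Phi$ is a channel too. The operator $W$ is minimal, and $V$
is minimal if $u'>0$.

Put $a=(u-t)^2+u'^2+s^2$. In the common environment
$\K_0\oplus\mathbb{C}e\oplus\mathbb{C}^N$ we have $\|V-W\|^2=a$. The two outputs at
the input $\varphi_0$ commute and are at Bures distance $\sqrt a$. Hence
$\beta^2=a$. If $u=t$, then
$$
\Phi(\rho)-\Psi(\rho)=\langle\varphi_0|\rho|\varphi_0\rangle
\bigl(u'^2|N+1\rangle\langle N+1|-s^2I_{\H_N}/N\bigr),
$$
so in this case also $\delta=a$.

By (U), every Stinespring operator of $\Psi$ with environment $\K$ equals $UW$ for
an isometry $U:\K'\to\K$. Given $U$, we construct a test vector of the form
(\ref{test}). Put $\alpha=\sqrt{q+(1-q)s^2}$ and $r=\sqrt q/\alpha<1$. Let $Q$ be
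the projector of $\K$ onto $\K_0$, and regard $QU$ as a contraction on $\K'$.
Define
$$
\psi=\sqrt{1-r^2}\,(I+rQU)^{-1}\chi,\qquad\theta=-QU\psi\in\H_N\otimes\K_0.
$$
Then $\psi=\sqrt{1-r^2}\,\chi+r\theta$ and $\chi\perp\theta$. Therefore
$$
1-r^2+r^2\|\theta\|^2=\|\psi\|^2=\|U\psi\|^2=\|\theta\|^2+\|(I-Q)U\psi\|^2.
$$
By Bessel's inequality,
$$
\|(I-Q)U\psi\|^2=\frac{1-r^2}{N}\sum_{i=1}^N
|\langle e|U(I+rQU)^{-1}\zeta_i\rangle|^2\leq\frac{1-r^2}{N(1-r)^2}.
$$
It follows that $1-N^{-1}(1-r)^{-2}\leq\|\theta\|^2\leq1$.

Take $\xi=V_0^*\theta$ in (\ref{test}). Then
$$
V\varphi=\sqrt{1-q}\,V\varphi_0+\sqrt q\,\theta,\qquad
W\varphi=\sqrt{1-q}\,tv_0+\alpha\psi.
$$
Split $(V-UW)\varphi$ according to the output subspaces $\mathbb{C}|0\rangle$,
$\mathbb{C}|N+1\rangle$ and $\H_N$. The first two parts have norms at least
$\sqrt{1-q}\,|u-t|$ and $\sqrt{1-q}\,u'$. The third part is
$\sqrt q\,\theta-\alpha U\psi$, and its image under $Q$ is
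$(\sqrt q+\alpha)\theta$. Thus, for every $U$,
$$
\|V-UW\|_E^2\geq(1-q)(a-s^2)+(\sqrt q+\alpha)^2\|\theta\|^2
\geq F_q(a,s^2)-\frac{4}{N(1-r)^2}.
$$
Let $N\to\infty$ and then $q\to\kappa$. It remains to choose the parameters for a
given $a\in(0,2]$:
\begin{itemize}
\item for both bounds in A, take $s^2=\min\{1,a\}$, $u=t=\sqrt{1-s^2}$,
$u'^2=a-s^2$;
\item for the first bound in B, take $u=1$, $u'=0$, $t=1-a/2$, $s^2=a-a^2/4$;
\item for the second bound in B, take $u=t=\sqrt{1-a/2}$, $u'=s=\sqrt{a/2}$.
\end{itemize}
This proves C. In the last case both $V$ and $W$ are minimal. Identifying $\K'$
with $\K$ by a unitary, we get the last assertion of Corollary \ref{C1}.
$\square$

\subsection{Environments of arbitrary dimension}

The inequality of \cite{vE,Singh} survives for every $G$ and every environment if
we may choose which of the two operators to keep fixed. The proof of part A below
is Singh's polar decomposition argument. Optimality of the constant was shown in
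\cite{vE} at $\delta=2$; part B gives it at every distance.

\begin{proposition}\label{P1}
{\rm A)} Let $V$ and $W$ be Stinespring operators of CP maps $\Phi$ and $\Psi$ with
a common environment $\K$. There is an isometry $U$ of $\K$ such that
$$
\min\{\|V-UW\|_E^2,\|UV-W\|_E^2\}\leq2\beta_E^2(\Phi,\Psi)\leq2\delta_E(\Phi,\Psi).
$$
In particular, $\Delta_E(V,\Psi)\leq\sqrt2\,\beta_E(\Phi,\Psi)$ if
$\dim\K<+\infty$.\smallskip

\noindent{\rm B)} Let $G=0$, $\dim\H_A=\dim\H_B=+\infty$ and $\dim\K\geq3$. For every
$a\in[0,2]$ there are channels with $\delta_E=a$ for which the left side is at
least $2a$ for every $U$.
\end{proposition}

\emph{Proof.} A) Take $C$ from Lemma \ref{L1}. Its polar factor extends to an
operator $U$ such that $C=U|C|$ and either $U$ or $U^*$ is an isometry. In the
first case, since $(I-|C|)^2\leq I-|C|^2$,
$$
\|(V-UW)\varphi\|\leq x_C(\varphi)+\|(I-|C|)W\varphi\|
\leq x_C(\varphi)+y_C(\varphi)\leq\sqrt2\,\beta_E(\Phi,\Psi).
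$$
In the second case apply the same argument to $C^*=U^*|C^*|$, which satisfies
(\ref{opt}) with $V$ and $W$ interchanged.

B) Fix a unit vector $e\in\K$ and a sequence $(x_j,y_j)$ that is dense among the
pairs of unit vectors in $e^\perp$. For an orthonormal basis $\{|j\rangle\}$ of
$\H_A$ and orthonormal vectors $|j,0\rangle,|j,1\rangle$ in $\H_B$ put
$$
V|j\rangle=\sqrt{1-a/2}\,|j,0\rangle\otimes e+\sqrt{a/2}\,|j,1\rangle\otimes x_j.
$$
Define $W$ in the same way with $y_j$. The two channels have a common convex
component of weight $1-a/2$, so $\delta_E\leq a$. For any isometry $U$ there is a
unit vector $y\perp e$ with $Uy\perp e$. Approximating $(-Uy,y)$ by $(x_j,y_j)$
gives $\|V-UW\|^2\geq2a$. By symmetry, $\|UV-W\|^2\geq2a$. Part A now forces
$\delta_E=a$. $\square$

\section{The KSW theorem for all channels at once}

A \emph{section} is a map $\Phi\mapsto V_\Phi$ that assigns a Stinespring isometry
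to every channel from $A$ to $B$, with one environment for all the channels.
Continuity of sections refers to $\delta_E$ and $\|\cdot\|_E$. For $t>0$ put
$$
\Omega(t)=\inf_{\textrm{sections}}\,
\sup\{\|V_\Phi-V_\Psi\|_E:\delta_E(\Phi,\Psi)\leq t\}.
$$
Each single pair in this supremum can be represented with error at most $\sqrt t$,
by (\ref{KSW}). For all pairs together the answer involves the quantities
$$
\lambda_n=\frac{E}{E+E_n},\qquad h(t)=\inf_{n\geq0}\,(nt+\lambda_n).
$$

\begin{theorem}\label{T2}
Let $\dim\H_B=+\infty$.\smallskip

\noindent{\rm A)} For all $t>0$,
$$
h(t)/2560\leq\Omega(t)^2\leq8h(t).
$$
The same holds if the condition $\delta_E\leq t$ in the definition of $\Omega$ is
replaced by $\beta_E^2\leq t$.\smallskip

\noindent{\rm B)} Let $p\geq0$ and $\gamma=1/(1+p)$. If
$Z=\Tr(I+G/E)^{-p}<+\infty$, then there is a section such that
\begin{equation}\label{hold}
\|V_\Phi-V_\Psi\|_E^2\leq L\,\delta_E(\Phi,\Psi)^\gamma
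\quad\textit{for all }\Phi,\Psi,
\end{equation}
with $L=8Z^\gamma$. Conversely, if a section satisfies (\ref{hold}) with some $L$,
then $n\lambda_n^p\leq(640L)^{1+p}$ for $1\leq n<\dim\H_A$.\smallskip

\noindent{\rm C)} A uniformly continuous section exists if and only if $G$ is
discrete.\smallskip

\noindent{\rm D)} A continuous section exists for every $G$.
\end{theorem}

\begin{corollary}\label{C2}
Let $\dim\H_B=+\infty$. A section with
$\|V_\Phi-V_\Psi\|_E^2\leq L\,\delta_E(\Phi,\Psi)$ for all $\Phi,\Psi$ and some $L$
exists if and only if $d=\dim\H_A$ is finite. For $G=0$ the best constant $L$ lies
between $(d-1)/640$ and $d$.
\end{corollary}

This is part B with $p=0$, except for the bound $L\leq d$. That bound follows from
the proof of Lemma \ref{L4} below with the state $\sigma=I/d$.\medskip

\textbf{Example: the quantum oscillator.} Let $G$ be the number operator of $\ell$
modes, so that $E_n\asymp n^{1/\ell}$. Then $\Omega(t)\asymp t^{1/(2\ell+2)}$ as
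$t\to0$. H\"older continuous sections exist for all exponents below
$1/(2\ell+2)$ and for none above it. The section in part A depends on $t$, and we
do not know whether a single section attains the critical exponent.

\subsection{Construction of uniformly continuous sections}

Put $D=(I+G/E)^{-1/2}$. The vector $Df$ is admissible for every unit vector $f$,
and $\|D^{-1}\varphi\|^2\leq2$ for every admissible $\varphi$. Hence, as in
\cite[Section 3.1]{ECN},
\begin{equation}\label{D}
\|XD\|\leq\|X\|_E\leq\sqrt2\,\|XD\|.
\end{equation}
The upper bounds come from the canonical purification of a weighted Choi operator.
Below, $\|\cdot\|_2$ is the Hilbert-Schmidt norm.

\begin{lemma}\label{L4}
Let $\sigma\geq0$ and $\Tr\sigma+\Tr G\sigma/E\leq1$. There is a section such that
$$
\|(V_\Phi-V_\Psi)\sqrt\sigma\|_2^2\leq
\min\{\delta_E(\Phi,\Psi),\,2\beta_E^2(\Phi,\Psi)\}
\quad\textit{for all }\Phi,\Psi.
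$$
\end{lemma}

\emph{Proof.} We may assume that $r=\Tr\sigma>0$. Add to $\sigma$ the multiple
$(1-r)\sigma'$ of a state $\sigma'$ with $\Tr G\sigma'\leq rE$. This can only
increase the left side, so it suffices to treat a state $\sigma$ with
$\Tr G\sigma\leq E$.

Let $\hat\sigma\in\H_A\otimes\H_R$ be a purification of $\sigma$, and put
$J_\Phi=\Phi\otimes\id_R(|\hat\sigma\rangle\langle\hat\sigma|)$. The operator
$\sqrt{J_\Phi}$, viewed as a vector in $\H_{BR}\otimes\overline{\H_{BR}}$, purifies
$J_\Phi$. So does $(V\otimes I_R)\hat\sigma$, where $V$ is any Stinespring isometry
of $\Phi$ with environment $\ell^2$. Hence some isometry
$T:\ell^2\to\overline{\H_{BR}}\oplus\ell^2$ takes the second purification to the
first. Put $V_\Phi=TV$. Then
$$
\|(V_\Phi-V_\Psi)\sqrt\sigma\|_2^2=\|\sqrt{J_\Phi}-\sqrt{J_\Psi}\|_2^2.
$$
The right side is at most $\|J_\Phi-J_\Psi\|_1$ by the Powers-St\o rmer inequality
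\cite{PS}. It is at most $2\beta(J_\Phi,J_\Psi)^2$ by Uhlmann's theorem and the
Araki-Yamagami inequality $\||X|-|Y|\|_2\leq\sqrt2\|X-Y\|_2$ \cite{AY}.
$\square$\medskip

\emph{Proof of the existence assertions in Theorem \ref{T2}A--C.} Write
$X=V_\Phi-V_\Psi$, so that $\|X\|\leq2$. The projector $P=P_{[0,E_n)}$ has rank at
most $n$, and $\|D(I-P)\|^2\leq\lambda_n$. By (\ref{D}),
\begin{equation}\label{cut}
\|X\|_E^2\leq2\|XDP\|_2^2+8\lambda_n.
\end{equation}

A) Lemma \ref{L4} with $\sigma=D^2P/n$ gives
$\|X\|_E^2\leq4n\beta_E^2+8\lambda_n$. For $n=0$ this holds for any section. Since
$\beta_E^2\leq\delta_E$, both upper bounds follow.

B) Lemma \ref{L4} with $\sigma=D^{2+2p}/Z$ gives
$\|XD^{1/\gamma}\|^2\leq Z\delta_E$. H\"older's inequality for the spectral measure
of $D$ gives $\|Df\|\leq\|f\|^{1-\gamma}\|D^{1/\gamma}f\|^\gamma$. Applying it to
vectors $f=X^*g$ and using (\ref{D}), we get
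$$
\|X\|_E^2\leq2\|X\|^{2-2\gamma}\|XD^{1/\gamma}\|^{2\gamma}\leq8(Z\delta_E)^\gamma.
$$

C) If $G$ is discrete, apply Lemma \ref{L4} to an operator $\sigma$ that is
diagonal in an eigenbasis of $G$ and has sufficiently small positive entries. By
(\ref{cut}), $\|X\|_E^2\leq c_n\delta_E+8\lambda_n$ for every $n$, with constants
$c_n$ independent of $\Phi$ and $\Psi$. Since $\lambda_n\to0$, the section is
uniformly continuous. $\square$

\subsection{Lower bounds}

We begin with an obstruction in dimension four, related to the failure of the
Riesz interpolation property for Hermitian matrices. For $i,j\in\{1,2\}$ let
$M_{ij}=\left[\begin{smallmatrix}a_i&c\\c&a_j\end{smallmatrix}\right]$, where
$$
a_1=\begin{bmatrix}2&-1\\-1&8\end{bmatrix},\qquad
a_2=\begin{bmatrix}8&1\\1&2\end{bmatrix},\qquad
c=\begin{bmatrix}1&2\\2&-1\end{bmatrix}.
$$
All four matrices $M_{ij}$ are positive semidefinite. For $M_{ii}$ this follows
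from $a_i\pm c\geq0$. In $M_{12}$ the first and last rows coincide, and the leading
$3\times3$ block is diagonally dominant. The matrix $M_{21}$ is obtained from
$M_{12}$ by exchanging the blocks.

Changing $j$ alters only the lower right block of $M_{ij}$, and changing $i$ only
the upper left one. Nevertheless, the vectors of the unaltered block cannot always
stay in place.

\begin{lemma}\label{L5}
Suppose that vectors $x_1^{ij},x_2^{ij},y_1^{ij},y_2^{ij}$ of a Hilbert space have
Gram matrix $M_{ij}$ for each $i,j$. Put $x^{ij}=x_1^{ij}\oplus x_2^{ij}$ and
$y^{ij}=y_1^{ij}\oplus y_2^{ij}$. Then
$$
\sum_i\|x^{i1}-x^{i2}\|^2+\sum_j\|y^{1j}-y^{2j}\|^2\geq1/2.
$$
\end{lemma}

\emph{Proof.} The Gram matrices show that $x_1^{12}=y_2^{12}$ and
$x_2^{21}=y_1^{21}$. The vectors $x_1^{11},y_1^{11},x_2^{22},y_2^{22}$ have norm
$\sqrt2$, and
$$
2=\langle x_1^{11}|y_1^{11}\rangle-\langle y_2^{22}|x_2^{22}\rangle
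\leq\sqrt2\,\bigl(\|x_1^{11}-y_2^{22}\|+\|y_1^{11}-x_2^{22}\|\bigr).
$$
Therefore
$$
\sqrt2\leq\|x_1^{11}-x_1^{12}\|+\|y_2^{12}-y_2^{22}\|
+\|y_1^{11}-y_1^{21}\|+\|x_2^{21}-x_2^{22}\|.
$$
The Cauchy-Schwarz inequality completes the proof. $\square$\medskip

We amplify this obstruction by placing a copy of it on every edge of a complete
graph.

\begin{lemma}\label{L6}
If $\dim\H_B=+\infty$, then $\Omega(t)^2\geq\min\{\lambda_n,nt\}/640$ for all
$n\geq1$ and $t>0$.
\end{lemma}

\emph{Proof.} Assume that $\lambda_n>0$. Consider labellings $\omega=(\omega_{kl})$
that assign a number $\omega_{kl}\in\{1,2\}$ to each ordered pair of distinct
indices $k,l\in\{0,\dots,n\}$. Define a map from $\T(\mathbb{C}^{n+1})$ to the
operators on $\bigoplus_{k<l}\mathbb{C}^2\subset\H_B$ by
$$
\Lambda_\omega(\rho)=\frac{1}{10n}\bigoplus_{k<l}
\bigl(\rho_{kk}\,a_{\omega_{kl}}+(\rho_{kl}+\rho_{lk})\,c
+\rho_{ll}\,a_{\omega_{lk}}\bigr).
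$$
It is CP because $M_{ij}\geq0$. It preserves the trace because $\Tr a_i=10$ and
$\Tr c=0$.

Let $\omega$ be uniformly random. For each $k$, obtain $\omega^k$ from $\omega$ by
independently resampling the labels $\omega_{lk}$, $l\neq k$. The map
$\Lambda_\omega-\Lambda_{\omega^k}$ involves only the entries $\rho_{ll}$, $l\neq k$,
each in a single block. Since $\|a_1-a_2\|_1\leq20$, we have
\begin{equation}\label{close}
\|\Lambda_\omega-\Lambda_{\omega^k}\|_{\cb}\leq2/n.
\end{equation}

Let $0<m<\min\{\lambda_n,nt/4\}$. Choose orthonormal vectors $f_0,\dots,f_n$ in the
spectral subspace of $G$ on which $D^2\geq m$. The operator
$Y=\sqrt m\sum_k|k\rangle\langle D^{-1}f_k|$ is a contraction, and
$YD=\sqrt m\sum_k|k\rangle\langle f_k|$. So $\Tr Y\rho Y^*\leq2m$ for every state
with $\Tr G\rho\leq E$. Define the channels
$$
\Phi_\omega(\rho)=\Lambda_\omega(Y\rho Y^*)+\Tr[(I-Y^*Y)\rho]\,|b\rangle\langle b|,
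$$
where $b\in\H_B$ is a unit vector orthogonal to all the blocks. By (\ref{close}),
$$
\delta_E(\Phi_\omega,\Phi_{\omega^k})\leq4m/n\leq t.
$$

Let $V_\omega$ be any Stinespring isometries of these channels with a common
environment $\K$. Denote by $z_{kl}(\omega)\in\mathbb{C}^2\otimes\K$ the component
of $V_\omega Df_k$ in the output block $\{k,l\}$. By (\ref{D}),
\begin{equation}\label{sum}
\|V_\omega-V_{\omega^k}\|_E^2\geq
\sum_{l\neq k}\|z_{kl}(\omega)-z_{kl}(\omega^k)\|^2.
\end{equation}
Put $\mu=m/(10n)$. Since $YDf_k=\sqrt m\,|k\rangle$, the four $\K$-components of
$z_{kl}(\omega)$ and $z_{lk}(\omega)$ have Gram matrix
$\mu M_{\omega_{kl}\omega_{lk}}$.

Let $z$ be a Hilbert space valued function of $\omega$ with Walsh-Fourier
coefficients $\hat z(T)$. If $\omega'$ is obtained by resampling a set $S$ of
labels, then
$$
\mathbb{E}\|z(\omega)-z(\omega')\|^2=2\sum_{T\cap S\neq\emptyset}\|\hat z(T)\|^2,
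$$
which increases with $S$. So the expectation of the $l$-th term in (\ref{sum}) is
at least its value when only $\omega_{lk}$ is resampled. Condition on all labels
other than $\omega_{kl}$ and $\omega_{lk}$, and apply Lemma \ref{L5}. This gives
$$
\mathbb{E}\|z_{kl}(\omega)-z_{kl}(\omega^k)\|^2
+\mathbb{E}\|z_{lk}(\omega)-z_{lk}(\omega^l)\|^2
\geq\frac14\cdot\frac\mu2.
$$
Summing over the $n(n+1)/2$ blocks and using (\ref{sum}), we obtain
$$
\frac{1}{n+1}\sum_{k=0}^n\mathbb{E}\|V_\omega-V_{\omega^k}\|_E^2
\geq\frac{n\mu}{16}=\frac{m}{160}.
$$
Hence $\Omega(t)^2\geq m/160$. Let $m$ tend to $\min\{\lambda_n,nt/4\}$.
$\square$\medskip

\emph{Proof of the converse assertions in Theorem \ref{T2}A--C.} A) Let $n\geq1$ be
the least integer with $nt\geq\lambda_n$. Then $h(t)\leq2nt$. If $n\geq2$, Lemma
\ref{L6} applied to $n-1$ gives $\Omega(t)^2\geq(n-1)t/640\geq h(t)/2560$. If
$n=1$, then $h(t)\leq\min\{1,2t\}$, while the channels (\ref{const}) show that
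$\Omega(t)^2\geq\min\{2,t\}$. Replacing $\delta_E\leq t$ by the weaker condition
$\beta_E^2\leq t$ can only increase $\Omega$.

B) Lemma \ref{L6} with $t=\lambda_n/n$ gives
$\lambda_n/640\leq L(\lambda_n/n)^\gamma$, which is the stated inequality.

C) If $G$ is not discrete, then $h(t)\geq E/(E+E_\infty)>0$ for all $t$. By part
A, no section is uniformly continuous. $\square$

\subsection{Construction of continuous sections}

We follow the successive approximation scheme of Michael's selection theorem
\cite{Mic}. The Stinespring isometries of a channel do not form a convex set, so
each convex combination is supplemented by a term that records its variance.
\medskip

\emph{Proof of Theorem \ref{T2}D.} Write $[X]$ for the channel represented by an
isometry $X$. We construct infinite-dimensional spaces
$\K_0\subset\K_1\subset\cdots$ and continuous isometry-valued maps
$\Phi\mapsto X_n(\Phi)$ with environments $\K_n$ such that
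\begin{equation}\label{ind}
\delta_E(\Phi,[X_n(\Phi)])<4^{1-n},\qquad
\|X_{n+1}(\Phi)-X_n(\Phi)\|_E\leq2^{1-n}.
\end{equation}
Take $X_0$ constant, and suppose that $X_n$ is given. By Lemma \ref{L1} and
(\ref{KSW}), every channel $\Psi$ has a Stinespring isometry $W_\Psi$ with
environment $\K_n'=\K_n\oplus\K_n$ such that $\|W_\Psi-X_n(\Psi)\|_E<2^{1-n}$. So
the open sets
$$
O_\Psi=\{\Phi:\ \|W_\Psi-X_n(\Phi)\|_E<2^{1-n},\ \delta_E(\Phi,\Psi)<4^{-n}\}
$$
cover the metric space of channels.

By Stone's theorem \cite[Theorem 4.4.1]{Eng} this cover has an open refinement
$\{O_\alpha\}$ that is locally finite and $\sigma$-discrete. In particular, there
are labels $j(\alpha)\in\mathbb{N}$ such that sets with equal labels are disjoint.
Choose $\Psi_\alpha$ with $O_\alpha\subset O_{\Psi_\alpha}$, and write
$W_\alpha=W_{\Psi_\alpha}$. Let $\{f_\alpha\}$ be a continuous partition of unity
with $f_\alpha=0$ outside $O_\alpha$. Omitting the argument $\Phi$, put
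$$
\overline W=\sum_\alpha f_\alpha W_\alpha,\qquad
X_{n+1}=\overline W\oplus\sum_\alpha\sqrt{f_\alpha}\,
(W_\alpha-\overline W)\otimes|j(\alpha)\rangle.
$$
This is a continuous map with environment
$\K_{n+1}=\K_n'\oplus(\K_n'\otimes\ell^2)$. At each $\Phi$ the nonzero terms have
distinct labels. Expanding the products therefore gives
$$
\Tr_{\K_{n+1}}X_{n+1}\rho X_{n+1}^*=\sum_\alpha f_\alpha\Psi_\alpha(\rho),\qquad
\|(X_{n+1}-X_n)\varphi\|^2=\sum_\alpha f_\alpha\|(W_\alpha-X_n)\varphi\|^2.
$$
So $X_{n+1}(\Phi)$ is an isometry, and both estimates in (\ref{ind}) propagate.

By (\ref{ind}), $X_n(\Phi)$ converges on the dense domain of $\sqrt G$. Hence it
converges strongly to an isometry $V_\Phi$ with the separable environment
$\overline{\bigcup_n\K_n}$, and $[V_\Phi]=\Phi$. Since
$\|V_\Phi-X_n(\Phi)\|_E\leq2^{2-n}$ for all $\Phi$, the section
$\Phi\mapsto V_\Phi$ is continuous. $\square$

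\end{document}
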